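\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bsigma}{{\boldsymbol{\sigma}}}
\newcommand{\cur}[1]{\llbracket #1 \rrbracket}

\begin{document}

\title[Comparison of null distances and spacetime convergence]
{Comparison of null distances and a short proof\\ of spacetime convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

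\begin{abstract}
Allen and Burtscher proved that warped product spacetimes, equipped with the null distance, converge in the uniform, Gromov--Hausdorff and Sormani--Wenger intrinsic flat sense when their warping functions converge uniformly. We give a short, self-contained proof. Its core is a sharp inequality: changing the warping function by at most $\delta$ changes the null distance between two points by at most $\delta$ times their distance in the fiber. No compactness theorem or subsequence is needed, fibers with boundary are included, and all three kinds of convergence come with a linear rate.
\end{abstract}

\maketitle

\section{Introduction}

How much does the null distance change when the light cones of a spacetime move a little? For a Riemannian distance the corresponding question is easy, because one can measure the same curve in two metrics. The null distance of Sormani and Vega \cite{SV} is an infimum over piecewise causal curves, and an arbitrarily small perturbation can make such a curve inadmissible. We show that in a warped product there is a simple repair. When the cones become narrower, the curve makes up the lost ground by oscillating in time at one well-chosen level.

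\subsection{Warped products and convergence}

Let $I$ be an interval, $(\Sigma,\bsigma)$ a connected Riemannian manifold and $M=I\times\Sigma$, with points written as $p=(t_p,p_\Sigma)$. A \emph{warping function} is a continuous function $f\colon I\to(0,\infty)$. It determines the Lorentzian metric
\[
 \g_f=-dt^2+f(t)^2\bsigma
\]
and a null distance $\hat d_f$, always taken with respect to the time function $t$. Our purpose is to prove the main theorem of Allen and Burtscher.

\begin{thm}[{\cite[Theorem 1.4]{AB}}]\label{thm:main}
Let $I=[a,b]$ and let $\Sigma$ be compact, possibly with boundary. If the warping functions $f_j$ have a common positive lower bound and converge uniformly to $f_\infty$, then $(M,\hat d_{f_j})$ converges to $(M,\hat d_{f_\infty})$ in the uniform, Gromov--Hausdorff (GH) and Sormani--Wenger intrinsic flat (SWIF) sense.
\end{thm}

As in \cite{AB}, SWIF convergence refers to the current of integration over $M$, which presupposes an orientation. Non-orientable fibers and unbounded intervals are addressed in Remark~\ref{rmrk:scope}. The Lorentzian part of our proof consists of the following estimate.

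\begin{thm}\label{thm:comp}
If two warping functions satisfy $f\le h+\delta$ for a constant $\delta\ge0$, then
\[
 \hat d_f(p,q)\le\hat d_h(p,q)+\delta\,d_\bsigma(p_\Sigma,q_\Sigma),\qquad p,q\in M.
\]
\end{thm}

Uniform convergence follows at once. GH and SWIF convergence are then read off from one straight-line homotopy in a Banach space.

\subsection{Earlier work}

The proof in \cite{AB} has three parts. A bi-Lipschitz comparison with the Lorentzian product is derived by distinguishing four causal configurations \cite[Proposition 4.10]{AB}. A local form of this comparison is applied along fine partitions of almost minimizing curves to get pointwise convergence \cite[Proposition 5.1]{AB}. Finally, the compactness theorem of Huang, Lee and Sormani \cite[Theorem A.1]{HLS}, extended to currents with boundary, is combined with a subsequence argument. Theorem~\ref{thm:comp} replaces the first two parts, and because it is uniform in $p$ and $q$ it makes the compactness theorem unnecessary.

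Kunzinger and Steinbauer \cite{KS} carried the study of GH convergence over to warped products whose fibers are length spaces. Allen \cite{A} proved uniform convergence of null distances under a weaker, $L^1$ type hypothesis, using a conformal change, a second time function and the Arzel\`a--Ascoli theorem. We recover his result in Corollary~\ref{cor:allen}. Prados-Abad and Zoghlami \cite{PZ} treat monotone sequences of more general cosmological spacetimes.

We have not found Theorem~\ref{thm:comp} in the literature, but the two lemmas that accompany it rest on known ideas. Lemma~\ref{lem:zigzag} is the standard description of causality by the conformal time $\int dt/f$ (see \cite[Section 3.7]{SV}), applied to broken curves. Spatial curves are lifted to oscillating causal curves already in \cite{SV} and \cite[Lemma 4.4]{AB}, and a formula for $\hat d_f$ with $f$ increasing is given in \cite[Section 5]{PZ}. Lemma~\ref{lem:homotopy} is a version, with boundary, of the estimate in \cite[Theorem A.1]{HLS}, where a thin cylinder also serves as the filling. We obtain the cylinder from the Kuratowski embedding and the classical affine homotopy of currents \cite[4.1.9]{F}. A closely related result is that Lipschitz convergence implies SWIF convergence, due to Sormani and Wenger \cite[Theorem 5.6]{SW}.

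\subsection{Outline}

Section~\ref{sec:background} fixes the definitions and states the two basic facts about currents that we quote. Section~\ref{sec:metric} reduces the null distance to a problem on the time axis and proves Theorem~\ref{thm:comp}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:convergence}.

\section{Background}\label{sec:background}

\subsection{Null distance}

Throughout, $I$ has positive length and $n=\dim\Sigma\ge1$. The manifold $\Sigma$ may have a boundary and $\bsigma$ need only be continuous. A piecewise smooth curve $\beta=(\theta,\alpha)$ in $M$ with break points $s_0<\dots<s_k$ is \emph{piecewise causal} for $\g_f$ if on each $[s_{i-1},s_i]$ the function $\theta$ is strictly monotone and
\begin{equation}\label{eq:causal}
 |\alpha'|_\bsigma\le\frac{|\theta'|}{f\circ\theta}.
\end{equation}
Its \emph{null length} is $\hat L(\beta)=\sum_i|\theta(s_i)-\theta(s_{i-1})|$. The \emph{null distance} $\hat d_f(p,q)$ is the infimum of $\hat L$ over all such curves from $p$ to $q$. Reversing and concatenating curves gives symmetry and the triangle inequality.

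\subsection{Integral currents}\label{subsec:currents}

We use the currents of Ambrosio and Kirchheim \cite{AK}, and write $\|S\|$ for the mass measure of a current $S$ and $\mass(S)$ for its total mass. Only the following facts are needed, see \cite[Sections 2 and 3]{AK} and \cite[Section 2]{SW}.
\begin{enumerate}
\item[(C1)] Integration over a compact oriented Riemannian manifold $N$, possibly with corners, is an integral current $\cur N$. Its mass measure is the Riemannian volume, and $\partial\cur N=\cur{\partial N}$ is the sum of the oriented boundary faces (Stokes' theorem).
\item[(C2)] A Lipschitz map $\varphi$ between complete metric spaces sends a $k$-dimensional integral current $S$ to an integral current $\varphi_\#S$, with $\partial\varphi_\#S=\varphi_\#\partial S$ and $\|\varphi_\#S\|\le\Lip(\varphi)^k\varphi_\#\|S\|$.
\end{enumerate}
A compact metric space with an integral current $T$ is an \emph{integral current space} if $\|T\|$ has positive lower density at every point. For connected $N$ this holds for $T=\cur N$ and the Riemannian distance. It then holds for every bi-Lipschitz equivalent metric, since the radii of balls and, by (C2), the mass measure change by bounded factors.

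\subsection{GH and SWIF distance}

Let $X_0,X_1$ be metric spaces, and consider all distance preserving maps $\iota_i\colon X_i\to Z$ into a common complete metric space. The distance $d_{\mathrm{GH}}$ is the infimum of the Hausdorff distances between the two images. For integral current spaces $(X_i,d_i,T_i)$ of equal dimension, the SWIF distance $d_{\mathcal F}$ of \cite{SW} is the infimum of $\mass(A)+\mass(B)$ over all such maps and all integral currents $A,B$ in $Z$ with
\[
 \iota_{1\#}T_1-\iota_{0\#}T_0=A+\partial B.
\]

\section{$(M,\hat d_f)$ as a metric space}\label{sec:metric}

In this section neither $I$ nor $\Sigma$ has to be compact. We fix $p,q\in M$ and put
\[
 D=d_\bsigma(p_\Sigma,q_\Sigma).
\]

\subsection{Reduction to the time axis}

A \emph{zigzag} from $t_0$ to $t_k$ is a finite sequence $z=(t_0,\dots,t_k)$ in $I$. Its \emph{length} and its \emph{reach} are
\[
 |z|=\sum_{i=1}^k|t_i-t_{i-1}|,\qquad
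 R_f(z)=\sum_{i=1}^k\left|\int_{t_{i-1}}^{t_i}\frac{dt}{f(t)}\right|.
\]
The reach is the length that a light ray covers in $\Sigma$ while its time coordinate follows $z$. Replacing an entry $t$ by $t,t',t$ is called inserting a \emph{round trip}. Finitely many round trips inside any interval $J\subseteq I$ of positive length that contains $t$ can add any prescribed amount to $|z|$.

\begin{lem}\label{lem:zigzag}
For every warping function $f$,
\[
 \hat d_f(p,q)=\inf\{\,|z| : z\text{ is a zigzag from $t_p$ to $t_q$ with }R_f(z)>D\,\}.
\]
\end{lem}

\begin{proof}
Let $\beta=(\theta,\alpha)$ be piecewise causal from $p$ to $q$, and let $z$ list the values of $\theta$ at the break points. Then $|z|=\hat L(\beta)$, and integrating \eqref{eq:causal} gives $D\le L_\bsigma(\alpha)\le R_f(z)$. An arbitrarily short round trip makes the inequality strict. This proves ``$\ge$''.

Conversely, let $z$ be a zigzag from $t_p$ to $t_q$ with $R_f(z)>D$. Let $\theta\colon[0,|z|]\to I$ be the piecewise linear path of unit speed through its entries, so that $R_f(z)=\int 1/(f\circ\theta)$. Choose a smooth path $\alpha\colon[0,1]\to\Sigma$ from $p_\Sigma$ to $q_\Sigma$ with $L_\bsigma(\alpha)<R_f(z)$. Since this inequality is strict, there are smooth positive functions
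\[
 v>|\alpha'|_\bsigma\ \text{ on }[0,1],\qquad
 w<\frac1{f\circ\theta}\ \text{ on }[0,|z|]
\]
with $\int v\le\int w$, and after scaling up $v$ the integrals are equal. The equation $\int_0^{\phi(s)}v=\int_0^s w$ then defines a diffeomorphism $\phi\colon[0,|z|]\to[0,1]$, and
\[
 |(\alpha\circ\phi)'|_\bsigma<(v\circ\phi)\,\phi'=w<\frac1{f\circ\theta}.
\]
Hence $(\theta,\alpha\circ\phi)$ is a piecewise causal curve from $p$ to $q$ of null length $|z|$.
\end{proof}

Suppose that $0<c\le f\le C$. Then $|z|/C\le R_f(z)\le|z|/c$. The lengths of zigzags from $t_p$ to $t_q$ are exactly the numbers $\ge|t_p-t_q|$, so the lemma gives
\begin{equation}\label{eq:bilip}
 \max\{|t_p-t_q|,\,cD\}\le\hat d_f(p,q)\le\max\{|t_p-t_q|,\,CD\}.
\end{equation}
Let $\bar d=(|t_p-t_q|^2+D^2)^{1/2}$ be the distance of the Riemannian product $dt^2+\bsigma$. By \eqref{eq:bilip}, $\hat d_f$ is a metric that is bi-Lipschitz equivalent to $\bar d$, and $\hat d_f\le\max\{1,C\}\,\bar d$. In particular, if $M$ is compact and oriented, then $(M,\hat d_f,\cur M)$ is an integral current space by Section~\ref{subsec:currents}. This is the structure used in \cite{AB}.

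\subsection{Comparison of warping functions}

Increasing the warping function reduces the reach of a zigzag. We restore it by round trips at the level where the original warping function is smallest.

\begin{customthm}{\ref{thm:comp}}
If two warping functions satisfy $f\le h+\delta$ for a constant $\delta\ge0$, then $\hat d_f(p,q)\le\hat d_h(p,q)+\delta D$.
\end{customthm}

\begin{proof}
It suffices to prove the bound for every larger $\delta$, so we may assume $f<h+\delta$. Let $z$ be a zigzag from $t_p$ to $t_q$ with $R_h(z)>D$, and let $m=h(t_*)$ be the minimum of $h$ on $[\min z,\max z]$. On this interval $f\le\frac{m+\delta}{m}\,h$, and therefore
\[
 R_f(z)\ge\frac{m}{m+\delta}\,R_h(z)>\frac{mD}{m+\delta}.
\]
Subdividing a step changes neither length nor reach, so we may assume that $t_*$ is an entry of $z$. By continuity, $f<m+\delta$ on an interval $J\subseteq I$ of positive length containing $t_*$. Insert at $t_*$ round trips inside $J$ of total length $\delta D$. The new zigzag $z'$ satisfies
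\[
 R_f(z')>\frac{mD}{m+\delta}+\frac{\delta D}{m+\delta}=D.
\]
By Lemma~\ref{lem:zigzag}, $\hat d_f(p,q)\le|z'|=|z|+\delta D$, and the infimum of $|z|$ is $\hat d_h(p,q)$.
\end{proof}

\begin{rmrk}
The estimate is sharp. By \eqref{eq:bilip}, equality holds when $h$ is constant, $f=h+\delta$ and $t_p=t_q$.
\end{rmrk}

\section{Convergence of warped product spacetimes}\label{sec:convergence}

From now on $I=[a,b]$ and $\Sigma$ is compact. Volumes are taken with respect to $dt^2+\bsigma$. In statements about $d_{\mathcal F}$, the manifold $M$ is oriented and $T=\cur M$.

\subsection{Uniformly converging warping functions}

We first bound the GH and SWIF distances by the uniform distance.

\begin{lem}\label{lem:homotopy}
Let $d_0,d_1$ be metrics on $M$ that are bi-Lipschitz equivalent to $\bar d$. Suppose that $d_0,d_1\le\lambda\bar d$ with $\lambda\ge1$, and that $|d_0-d_1|\le\varepsilon$. Then
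\begin{align*}
 d_{\mathrm{GH}}\big((M,d_0),(M,d_1)\big)&\le\varepsilon,\\
 d_{\mathcal F}\big((M,d_0,T),(M,d_1,T)\big)&\le(2\lambda)^{n+2}\big(\vol(M)+\vol(\partial M)\big)\,\varepsilon.
\end{align*}
\end{lem}

\begin{proof}
We may assume $\varepsilon>0$. Let $Z$ be the Banach space of bounded functions on $M$ with the supremum norm. By the triangle inequality the Kuratowski maps $\iota_i\colon(M,d_i)\to Z$, $\iota_i(p)=d_i(p,\cdot)$, preserve distances. They satisfy $\|\iota_0(p)-\iota_1(p)\|\le\varepsilon$ for all $p$, which proves the first bound.

For the second, define $H\colon[0,\varepsilon]\times M\to Z$ by
\[
 H(s,p)=\Big(1-\frac s\varepsilon\Big)\iota_0(p)+\frac s\varepsilon\,\iota_1(p).
\]
Then $\|H(s,p)-H(s',p')\|\le|s-s'|+\lambda\bar d(p,p')$, so $H$ is $2\lambda$-Lipschitz on the Riemannian product $[0,\varepsilon]\times M$. Pushing the identity
\[
 \cur{\{\varepsilon\}\times M}-\cur{\{0\}\times M}
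 =\cur{[0,\varepsilon]\times\partial M}+\partial\cur{[0,\varepsilon]\times M}
\]
from (C1) forward by $H$ gives $\iota_{1\#}T-\iota_{0\#}T=A+\partial B$, where
\[
 A=H_\#\cur{[0,\varepsilon]\times\partial M},\qquad B=H_\#\cur{[0,\varepsilon]\times M}.
\]
By (C1) and (C2), $\mass(A)\le(2\lambda)^{n+1}\varepsilon\vol(\partial M)$ and $\mass(B)\le(2\lambda)^{n+2}\varepsilon\vol(M)$.
\end{proof}

The main theorem now follows in a quantitative form.

\begin{customthm}{\ref{thm:main}}
Let the warping functions $f_j$ have a common positive lower bound and converge uniformly to $f_\infty$. Put
\[
 \varepsilon_j=\diam(\Sigma)\,\|f_j-f_\infty\|_\infty,\qquad
 \lambda=\max\Big\{1,\,\sup_j\|f_j\|_\infty\Big\}.
\]
Then
\begin{align*}
 \sup_{M\times M}|\hat d_{f_j}-\hat d_{f_\infty}|&\le\varepsilon_j,\\
 d_{\mathrm{GH}}\big((M,\hat d_{f_j}),(M,\hat d_{f_\infty})\big)&\le\varepsilon_j,\\
 d_{\mathcal F}\big((M,\hat d_{f_j},T),(M,\hat d_{f_\infty},T)\big)&\le(2\lambda)^{n+2}\big(\vol(M)+\vol(\partial M)\big)\,\varepsilon_j,
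\end{align*}
and all three quantities tend to $0$.
\end{customthm}

\begin{proof}
Uniform convergence on the compact interval $I$ shows that $\lambda<\infty$, that $\varepsilon_j\to0$, and that $f_\infty$ is continuous and has the same positive bounds as the $f_j$. The first inequality is Theorem~\ref{thm:comp}, applied in both directions with $\delta=\|f_j-f_\infty\|_\infty$. By \eqref{eq:bilip}, Lemma~\ref{lem:homotopy} then applies to $\hat d_{f_j}$ and $\hat d_{f_\infty}$ and yields the other two.
\end{proof}

\begin{rmrk}\label{rmrk:scope}
The uniform and GH bounds use no orientation. If $\Sigma$ is not orientable, one can take $T=\sum_\Delta\cur{I\times\Delta}$, where $\Delta$ runs over the arbitrarily oriented $n$-simplices of a smooth triangulation. Applying the same map $H$ to each summand gives the SWIF bound with $\sum_\Delta\vol(\partial(I\times\Delta))$ in place of $\vol(\partial M)$.

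The uniform and GH bounds also hold for unbounded $I$. Theorem~\ref{thm:comp} covers this case, and the Kuratowski maps take values in $Z$ once a fixed function $d_0(o,\cdot)$, $o\in M$, is subtracted from both. The current $\cur M$ then has infinite mass, so $d_{\mathcal F}$ is not defined, but the SWIF bound applies to every compact slab $[a,b]\times\Sigma$.
\end{rmrk}

\subsection{Non-uniformly converging warping functions}

Pointwise or $L^1$ convergence of the warping functions is not sufficient, as \cite[Example 5.7]{AB} shows. Allen \cite[Theorem 1.3]{A} proved that $L^1$ convergence does suffice when the convergence from below is uniform. His theorem is also a quick consequence of Section~\ref{sec:metric}.

\begin{cor}[Allen]\label{cor:allen}
Let $f_j$ and $f$ be warping functions with $f_j\to f$ in $L^1(I)$ and $f_j\ge f-\delta_j$, where $0\le\delta_j\to0$. Then $\hat d_{f_j}\to\hat d_f$ uniformly.
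\end{cor}

\begin{proof}
Theorem~\ref{thm:comp} gives $\hat d_f\le\hat d_{f_j}+\delta_j\diam(\Sigma)$. Since $M$ is compact and $\hat d_f$ is continuous, it remains to show that $\limsup_j\hat d_{f_j}(p_j,q_j)\le\hat d_f(p,q)$ whenever $p_j\to p$ and $q_j\to q$ along a subsequence.

Let $z$ be a zigzag from $t_p$ to $t_q$ with $R_f(z)>d_\bsigma(p_\Sigma,q_\Sigma)$, and put $z_j=(t_{p_j},z,t_{q_j})$. For large $j$ we have $f_j\ge\frac12\min f$, so $1/f_j\to1/f$ in $L^1$ and $R_{f_j}(z_j)\ge R_{f_j}(z)\to R_f(z)$. Thus $R_{f_j}(z_j)$ eventually exceeds the distance in $\Sigma$ between the projections of $p_j$ and $q_j$, and Lemma~\ref{lem:zigzag} gives $\hat d_{f_j}(p_j,q_j)\le|z_j|\to|z|$. Taking the infimum over $z$ finishes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A} B.~Allen, \emph{Null distance and Gromov--Hausdorff convergence of warped product spacetimes}, Gen. Relativity Gravitation \textbf{55} (2023); arXiv:2306.03165.

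\bibitem{AB} B.~Allen and A.~Burtscher, \emph{Properties of the null distance and spacetime convergence}, Int. Math. Res. Not. IMRN (2022), no.~10, 7729--7808; arXiv:1909.04483.

\bibitem{AK} L.~Ambrosio and B.~Kirchheim, \emph{Currents in metric spaces}, Acta Math. \textbf{185} (2000), no.~1, 1--80.

\bibitem{F} H.~Federer, \emph{Geometric measure theory}, Grundlehren der mathematischen Wissenschaften 153, Springer, New York, 1969.

\bibitem{HLS} L.-H.~Huang, D.A.~Lee and C.~Sormani, \emph{Intrinsic flat stability of the positive mass theorem for graphical hypersurfaces of Euclidean space}, J. Reine Angew. Math. \textbf{727} (2017), 269--299.

\bibitem{KS} M.~Kunzinger and R.~Steinbauer, \emph{Null distance and convergence of Lorentzian length spaces}, Ann. Henri Poincar\'e \textbf{23} (2022), 4319--4342; arXiv:2106.05393.

\bibitem{PZ} M.~Prados-Abad and O.~Zoghlami, \emph{Null distance on cosmological spacetimes and monotone convergence}, preprint (2026), arXiv:2607.20063.

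\bibitem{SV} C.~Sormani and C.~Vega, \emph{Null distance on a spacetime}, Classical Quantum Gravity \textbf{33} (2016), no.~8, 085001; arXiv:1508.00531.

\bibitem{SW} C.~Sormani and S.~Wenger, \emph{The intrinsic flat distance between Riemannian manifolds and other integral current spaces}, J. Differential Geom. \textbf{87} (2011), no.~1, 117--199.

\end{thebibliography}

\end{document}
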